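\documentclass[12pt,a4paper]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=148mm,textheight=220mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand*{\hat}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{{\bm{\mathcal{A}}}}
\newcommand{\bD}{{\bm{\mathcal{D}}}}
\newcommand{\Ba}{\mathfrak{B}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\norm}[1]{\lVert #1\rVert}
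\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of metaplectic uncertainty principles]
{A Short Proof of the Uncertainty Principles for Metaplectic
Time-Frequency Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig and Shafkulovska showed that a metaplectic time-frequency
representation either maps some pair of non-zero functions to a function with
compact support, or obeys uncertainty principles of Benedicks, Beurling, and
Hardy type. We give a short proof of this dichotomy that does not assume any
known uncertainty principle. A dimension count replaces the chain of matrix
factorizations, and the analysis is reduced to Moyal's formula and arguments of
Liouville type.

\noindent\textbf{81S07, 81S30, 42B10.}
\end{abstract}

\maketitle

\section{Introduction}

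The short-time Fourier transform of two non-zero functions cannot be too
concentrated. Its support has infinite measure \cite{Jaming,Janssen,Wilczok},
and its decay is limited by theorems in the style of Hardy \cite{BDJ,GZ} and
Beurling \cite{Demange}. For the larger class of metaplectic time-frequency
representations of Cordero and Rodino \cite{CR}, such statements are sometimes
true and sometimes false. Gr\"ochenig and Shafkulovska \cite{GS1,GS2} found the
exact dividing line. The purpose of this article is an elementary and
self-contained proof of their result.

To state it, let $\bA\in\Sp(4d,\R)$ and let $\hat\bA$ be a corresponding
metaplectic operator on $L^2(\R^{2d})$. The time-frequency representation with
parameter $\bA$ is
\[
  \W_\bA(f,g)=\hat\bA(f\otimes\overline g),\qquad f,g\in L^2(\R^d).
\]
The model case is the partial short-time Fourier transform. For $0\le k\le d$ we
split $x=(x_1,x_2)$ and $\omega=(\omega_1,\omega_2)$ in $\R^k\times\R^{d-k}$ and
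set
\begin{equation}\label{eq:partial}
  V^k_gf(x,\omega)=\int_{\R^k}f(t,x_2)\,\overline{g(t-x_1,-\omega_2)}\,
  e^{-2\pi i t\cdot\omega_1}\,dt .
\end{equation}
The extreme cases are the usual short-time Fourier transform $V^d_gf=V_gf$ and
the product $V^0_gf(x,\omega)=f(x)\overline{g(-\omega)}$. The criterion of
\cite{GS1,GS2} refers to a pre-Iwasawa decomposition
\begin{equation}\label{eq:iwasawa}
  \bA=\begin{psmallmatrix}I&0\\Q&I\end{psmallmatrix}
      \begin{psmallmatrix}L&0\\0&L^{-t}\end{psmallmatrix}
      \begin{psmallmatrix}A&B\\-B&A\end{psmallmatrix},
\end{equation}
in which $Q$ is symmetric, $L$ is invertible, and $U=A+iB$ is unitary.

\begin{theorem}[Gr\"ochenig and Shafkulovska]\label{thm:main}
Let $\bA\in\Sp(4d,\R)$ be as in \eqref{eq:iwasawa}, and let $k$ be the rank of
the upper right $d\times d$ block of $U^tU$. There exist $\Omega\in\GL(2d,\R)$
and $\A,\B\in\Sp(2d,\R)$ such that, for all $f,g\in L^2(\R^d)$,
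\begin{equation}\label{eq:rep}
  |\W_\bA(f,g)(\lambda)|=|\det\Omega|^{-1/2}\,
  \big|V^k_{\hat\B g}\hat\A f(\Omega^{-1}\lambda)\big|
  \qquad\text{for a.a. }\lambda\in\R^{2d}.
\end{equation}

\textbf{Alternative I.} If $U^tU$ is block-diagonal, then $\W_\bA(f,g)$ has
compact support for some non-zero $f,g\in L^2(\R^d)$.

\textbf{Alternative II.} Otherwise $k\ge1$. For every representation of the form
\eqref{eq:rep} with $k\ge1$ and all $f,g\in L^2(\R^d)$, the following hold.
\begin{enumerate}[\upshape(i)]
\item \textup{(Benedicks-type)} If $\W_\bA(f,g)$ vanishes outside a set of
finite measure, then $f\equiv0$ or $g\equiv0$.
\item \textup{(Beurling-type)} Let
$M=\frac12\Omega^{-t}\begin{psmallmatrix}0&I\\I&0\end{psmallmatrix}\Omega^{-1}$.
If
\[
  \int_{\R^{2d}}|\W_\bA(f,g)(\lambda)|\,e^{\pi|\lambda\cdot M\lambda|}\,d\lambda
  <\infty ,
\]
then $f\equiv0$ or $g\equiv0$.
\item \textup{(Hardy-type)} Let $N\ge0$ and assume that
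\[
  |\W_\bA(f,g)(\lambda)|\le c\,(1+\norm\lambda)^N
  e^{-\pi\alpha\norm{\Omega^{-1}\lambda}^2/2}\qquad\text{for a.a. }\lambda .
\]
If $\alpha>1$, then $f\equiv0$ or $g\equiv0$. If $\alpha=1$ and $f,g$ are
non-zero, then for some $b\in\C^k$
\[
  \hat\A f(x)=p(x)\,e^{-\pi\norm{x_1}^2+2b\cdot x_1},\qquad
  \hat\B g(x)=q(x)\,e^{-\pi\norm{x_1}^2+2b\cdot x_1},
\]
where, for almost all $(x_2,y_2)$, the functions $p(\cdot,x_2)$ and
$q(\cdot,y_2)$ are polynomials with
$\deg p(\cdot,x_2)+\deg q(\cdot,y_2)\le N$.
\end{enumerate}
\end{theorem}

Statement (i) is the main result of \cite{GS1}. The other assertions are
Lemmas~4.2 and~4.3, Theorem~4.4, Corollary~4.5, and Theorem~6.1 of \cite{GS2}.
Since Alternative~II admits every $\Omega$ that satisfies \eqref{eq:rep}, it
covers the particular matrix constructed there.

The known proof has an algebraic and an analytic half. To reach \eqref{eq:rep},
one rotates $U$ until its imaginary part is invertible, factors the resulting
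free symplectic matrix, takes a singular value decomposition of a block of one
factor, and evaluates the corresponding integral operator. Alternative~I needs a
separate factorization of $U$. The recent article \cite{GNS}, where $k$ is named
the uncertainty rank, relies on the same construction. For $k=d$ there is a
direct formula of Cordero and Giacchi \cite{CG}. The analytic half is imported.
It consists of three theorems for the short-time Fourier transform: the support
theorem of \cite{Jaming,Janssen,Wilczok}, the Beurling-type theorem of Demange
\cite{Demange}, and the Hardy-type theorem of Bonami, Demange, and Jaming
\cite{BDJ}.

\medskip
\textbf{Proof Method.}
We keep the partial short-time Fourier transform of \cite{GS1} and the passage
to its cross-sections, and we replace both halves of the argument.

On the algebraic side, $|\W_\bA(f,g)|$ depends only on the first $2d$ rows of
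$\bA$. They determine a skew-symmetric matrix $K$ of rank $2k$, and a basis
adapted to $K$ gives \eqref{eq:rep} for all $0\le k\le d$ at once. In geometric
language, this is the splitting of a linear canonical relation due to Benenti
and Tulczyjew \cite{BT}, see also \cite[Prop.~4.1]{Lorand}.

On the analytic side, let $F$ be an ambiguity function. The products
\[
  G_u(v)=F(u+v)F(u-v)
\]
are invariant under the symplectic Fourier transform. Such products are a
familiar device \cite{GZ,Jaming,Janssen}, and one normally applies a theorem
about Fourier pairs to each of them. We use the freedom in $u$ to get by with
much less. For (i), the measure of the set where $G_u\neq0$ is continuous in $u$
and cannot lie strictly between $0$ and $1$. For (ii), it suffices that the
single value $G_u(0)=F(u)^2$ vanishes. This follows from the inversion argument
that Hedenmalm \cite{Hedenmalm} devised for Beurling's theorem on Fourier pairs.
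We are not aware of an earlier use of either shortcut for the ambiguity
function. Every step is proved below from the textbook facts in
Section~\ref{sec:prelim}.

\medskip
\textbf{Outline.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:stft} contains the
qualitative results for the full and the partial short-time Fourier transform.
In Section~\ref{sec:meta} we derive \eqref{eq:rep} and prove
Theorem~\ref{thm:main} except for the case $\alpha=1$, which is settled in
Section~\ref{sec:critical}. Section~\ref{sec:pairs} is a supplement on quadratic
representations and is not needed for Theorem~\ref{thm:main}. We close with
remarks on the scope of the method.

\section{Preliminaries}\label{sec:prelim}

The facts about time-frequency shifts and metaplectic operators in this section
can be found in \cite{Folland,Gbook}.

\subsection{Time-frequency shifts}
Let $\J=\begin{psmallmatrix}0&I\\-I&0\end{psmallmatrix}$ and
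$[v,w]=v\cdot\J w$ for $v,w\in\R^{2n}$. The unitary operators
$\rho(x,\omega)f(t)=e^{-\pi ix\cdot\omega}e^{2\pi i\omega\cdot t}f(t-x)$ on
$L^2(\R^n)$ obey the rule
\begin{equation}\label{eq:ccr}
  \rho(v)\rho(w)=e^{-\pi i[v,w]}\rho(v+w).
\end{equation}
The ambiguity function $\chi_{f,g}(v)=\langle f,\rho(v)g\rangle$ is bounded,
continuous, and square-integrable, and $|\chi_{f,g}|=|V_gf|$. Moyal's formula
reads
\begin{equation}\label{eq:moyal}
  \langle\chi_{f_1,g_1},\chi_{f_2,g_2}\rangle
  =\langle f_1,f_2\rangle\,\overline{\langle g_1,g_2\rangle}.
\end{equation}
In particular, $\chi_{f,g}\equiv0$ only if $f\equiv0$ or $g\equiv0$. The
symplectic Fourier transform of $G\in L^1(\R^{2n})$ is
$G^\sigma(w)=\int G(v)e^{-2\pi i[v,w]}\,dv$.

\subsection{Symplectic matrices and their upper halves}
A real matrix $\A$ belongs to $\Sp(2n,\R)$ if $\A\J\A^t=\J$. In that case there
is a unitary operator $\hat\A$, unique up to a phase factor, with
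$\hat\A\rho(v)=\rho(\A v)\hat\A$ for all $v$. The matrices
$\V_Q=\begin{psmallmatrix}I&0\\Q&I\end{psmallmatrix}$ and
$\D_L=\diag(L,L^{-t})$ correspond to multiplication by $e^{\pi it\cdot Qt}$ and
to $f\mapsto|\det L|^{-1/2}f(L^{-1}\cdot)$. Partial Fourier transforms are
metaplectic as well. We call the first $n$ rows of $\A$ its \emph{upper half}
$\A^+$ and record three simple facts.

\begin{enumerate}[(a)]
\item The function $|\hat\A\rho(v)f|$ is the translate of $|\hat\A f|$ by
$\A^+v$. This determines $\A^+$, because a non-zero $L^2$-function has no
period.
\item If $\A_1^+=\A_2^+$, then $|\hat\A_1f|=|\hat\A_2f|$ for all $f$. Indeed,
the symplectic matrix $\A_1\A_2^{-1}$ has the upper half $(I\ \,0)$ and thus
equals some $\V_Q$.
\item Let $0\le k\le n$. Linearly independent vectors
$s_1,\dots,s_{n+k}\in\R^{2n}$ with $[s_i,s_j]=\J_{ij}$ are the first $n+k$ rows
of a symplectic matrix. Indeed, $s_{k+1},\dots,s_n$ span a Lagrangian subspace
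of the symplectic complement of the other $2k$ vectors, and one appends the dual
basis of a complementary Lagrangian subspace.
\end{enumerate}

\subsection{Tensors and conjugation}
For $v=(x,\omega)$ and $w=(y,\eta)$ in $\R^{2d}$ we write
$v\oplus w=(x,y,\omega,\eta)$, so that $\rho(v\oplus w)=\rho(v)\otimes\rho(w)$.
For $\cS,\cT\in\Sp(2d,\R)$, the operator $\hat\cS\otimes\hat\cT$ then belongs to
the matrix $\cS\oplus\cT:v\oplus w\mapsto\cS v\oplus\cT w$. With
$R=\diag(I,-I)$ we have $\overline{\rho(v)g}=\rho(Rv)\overline g$. Hence, up to
a phase factor,
\begin{equation}\label{eq:conj}
  \hat\cT\,\overline g=\overline{\hat\B g},\qquad \B=R\cT R\in\Sp(2d,\R).
\end{equation}

\section{Qualitative uncertainty principles for the short-time Fourier
transform}\label{sec:stft}

\subsection{A family of self-dual functions}
Throughout this section $k\ge1$. The following identity is well known, and we
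include its proof.

\begin{lemma}\label{lem:selfdual}
Let $f,g\in L^2(\R^k)$, $F=\chi_{f,g}$, and $u\in\R^{2k}$. Then
$G_u(v)=F(u+v)F(u-v)$ is integrable, and $G_u^\sigma(w)=G_u(w)$ for all $w$.
\end{lemma}

\begin{proof}
Set $h=\rho(u)g$. By \eqref{eq:ccr}, $F(u\pm v)$ and $\chi_{f,h}(\pm v)$ differ
by two phase factors whose product is $1$. Thus
$G_u=\chi_{f,h}\,\overline{\chi_{h,f}}\in L^1(\R^{2k})$. Again by
\eqref{eq:ccr}, $e^{2\pi i[v,w]}\chi_{h,f}(v)=\chi_{\rho(w)h,\rho(w)f}(v)$, and
Moyal's formula gives
\[
  G_u^\sigma(w)=\langle\chi_{f,h},\chi_{\rho(w)h,\rho(w)f}\rangle
  =\langle f,\rho(w)h\rangle\,\overline{\langle h,\rho(w)f\rangle}=G_u(w).
  \qedhere
\]
\end{proof}

\subsection{Benedicks-type}
As in \cite{AB,Wilczok}, we use that the overlap of two sets of finite measure
varies continuously under translation.

\begin{theorem}\label{thm:benedicks}
Let $f,g\in L^2(\R^k)$. If $Z=\{V_gf\neq0\}$ has finite measure, then
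$f\equiv0$ or $g\equiv0$.
\end{theorem}

\begin{proof}
The set $\{G_u\ne0\}$ has measure $m(u)=(1_Z*1_Z)(2u)$. As a convolution of two
$L^2$-functions, $m$ is continuous and vanishes at infinity. By
Lemma~\ref{lem:selfdual},
\[
  \norm{G_u}_\infty=\norm{G_u^\sigma}_\infty\le\norm{G_u}_1
  \le m(u)\norm{G_u}_\infty ,
\]
so $m(u)=0$ or $m(u)\ge1$ for each $u$. Since $\R^{2k}$ is connected,
$m\equiv0$. Consequently $|Z|^2=\int1_Z*1_Z=0$ and $V_gf\equiv0$.
\end{proof}

\subsection{Beurling-type}
Hedenmalm \cite{Hedenmalm} gave the next argument for functions of the form
$G=\overline f\otimes\hat g$. It does not depend on this product structure.

\begin{lemma}\label{lem:inversion}
Assume that both $G$ and $G^\sigma$ are integrable on $\R^{2k}$ with respect to
the weight $e^{2\pi|x\cdot\omega|}$. Then
\[
  \Phi_G(z):=\int_{\R^{2k}}G(x,\omega)\,e^{2\pi iz\,x\cdot\omega}\,dxd\omega=0
  \qquad\text{for all }z\in\C,\ |z|\le1 .
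\]
\end{lemma}

\begin{proof}
The functions $\Phi_G$ and $\Phi_{G^\sigma}$ are continuous on the strip
$|\im z|\le1$ and holomorphic in its interior. They are related by
\begin{equation}\label{eq:inversion}
  \Phi_{G^\sigma}(t)=|t|^{-k}\,\Phi_G(1/t),\qquad t\in\R\setminus\{0\}.
\end{equation}
To see this, insert the factor $e^{-\pi\varepsilon(\norm y^2+\norm\eta^2)}$ into
$\int G^\sigma(y,\eta)e^{2\pi it\,y\cdot\eta}\,dyd\eta$. After integration in
$\eta$ we obtain
\[
  \int_{\R^{2k}}G(x,\omega)\Big(\int_{\R^k}\varepsilon^{-k/2}
  e^{-\pi\norm{ty-x}^2/\varepsilon}\,e^{-\pi\varepsilon\norm y^2}
  e^{2\pi i\omega\cdot y}\,dy\Big)\,dxd\omega .
\]
The inner integral is bounded by $|t|^{-k}$ and tends to
$|t|^{-k}e^{2\pi ix\cdot\omega/t}$ as $\varepsilon\to0$, so
\eqref{eq:inversion} follows by dominated convergence.

Now let $\Psi_G(z)=(1+z^2)^k\,\Phi_G(z)^2$. Then \eqref{eq:inversion} yields
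$\Psi_{G^\sigma}(z)=\Psi_G(1/z)$ for real $z\neq0$. Both sides are holomorphic
near the unit circle with $\pm i$ removed, so the identity continues from
$\pm1$ along the two open half-circles. By continuity,
\[
  \Psi_{G^\sigma}(e^{i\theta})=\Psi_G(e^{-i\theta}),\qquad\theta\in\R .
\]
The functions $\Psi_G$ and $\Psi_{G^\sigma}$ are holomorphic in the unit disc
and continuous on its closure. Hence the Fourier series of the left-hand side
has no negative frequencies, and that of the right-hand side has no positive
ones. Thus $\Psi_G$ is constant on the closed disc, with value $\Psi_G(i)=0$.
\end{proof}

We deduce the case of Demange's theorem \cite{Demange} that is needed for
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:beurling}
Let $f,g\in L^2(\R^k)$. If
$H(x,\omega)=|V_gf(x,\omega)|\,e^{\pi|x\cdot\omega|}$ is integrable, then
$f\equiv0$ or $g\equiv0$.
\end{theorem}

\begin{proof}
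The parallelogram law for the quadratic form $\kappa(x,\omega)=x\cdot\omega$
implies $2|\kappa(v)|\le|\kappa(u+v)|+|\kappa(u-v)|+2|\kappa(u)|$. Therefore
\[
  \int_{\R^{2k}}|G_u(v)|\,e^{2\pi|\kappa(v)|}\,dv
  \le e^{2\pi|\kappa(u)|}\,(H*H)(2u)<\infty\qquad\text{for a.a. }u .
\]
For these $u$, Lemmas~\ref{lem:selfdual} and~\ref{lem:inversion} give
\[
  \chi_{f,g}(u)^2=G_u(0)=G_u^\sigma(0)=\Phi_{G_u}(0)=0 .\qedhere
\]
\end{proof}

\subsection{The partial short-time Fourier transform}
Writing $f_{x_2}=f(\cdot,x_2)$, we can read \eqref{eq:partial} as
\begin{equation}\label{eq:slice}
  V^k_gf(x,\omega)=V_{g_{-\omega_2}}f_{x_2}(x_1,\omega_1).
\end{equation}
For $k=d$ the variables $x_2,\omega_2$ are absent, and there is only one
cross-section.

\begin{corollary}\label{cor:partial}
Let $1\le k\le d$ and $f,g\in L^2(\R^d)$. If $V^k_gf$ vanishes outside a set of
finite measure, or if $|V^k_gf(x,\omega)|\,e^{\pi|x\cdot\omega|}$ is integrable,
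then $f\equiv0$ or $g\equiv0$.
\end{corollary}

\begin{proof}
By Fubini's theorem and
$|x_1\cdot\omega_1|\le|x\cdot\omega|+|x_2\cdot\omega_2|$, almost every pair
$(f_{x_2},g_{-\omega_2})$ satisfies the hypothesis of
Theorem~\ref{thm:benedicks} or of Theorem~\ref{thm:beurling}. So
$\norm{f_{x_2}}_2^2\norm{g_{-\omega_2}}_2^2=0$ for almost all $(x_2,\omega_2)$,
and integration gives $\norm f_2^2\norm g_2^2=0$.
\end{proof}

\section{The dichotomy for metaplectic time-frequency
representations}\label{sec:meta}

We sort the columns of the upper half of $\bA\in\Sp(4d,\R)$ into two
$2d\times2d$ matrices $X$ and $Y$, as in \cite{CG}, by setting
\[
  \bA^+(v\oplus w)=Xv+Yw,\qquad v,w\in\R^{2d}.
\]
The rows of $\bA^+$ are linearly independent and $\bA^+\J(\bA^+)^t=0$. In terms
of $X$ and $Y$ this means
\begin{equation}\label{eq:XY}
  \ker X^t\cap\ker Y^t=\{0\},\qquad K:=X\J X^t=-Y\J Y^t .
\end{equation}

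\begin{lemma}\label{lem:rank}
If the upper right block $U_{12}$ of $U^tU$ has rank $k$, then $\rank K=2k$.
\end{lemma}

\begin{proof}
Let $E=\diag(I_d,0)$. Since $\bA^+=(LA\ \,LB)$, we have
\[
  K=L(AEB^t-BEA^t)L^t=-L\,\im(UEU^*)\,L^t .
\]
The claim now follows from
\[
  2i\,U^t\im(UEU^*)\,U=U^tUE-EU^tU
  =\begin{psmallmatrix}0&-U_{12}\\U_{12}^t&0\end{psmallmatrix}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:normal}
If $\rank K=2k$, then \eqref{eq:rep} holds for suitable $\Omega$, $\A$, and
$\B$.
\end{lemma}

\begin{proof}
\emph{The model.} The function $V^k_gf$ arises from $f\otimes\overline g$ by a
linear substitution and a partial Fourier transform, so
$V^k_gf=\W_{\bA_k}(f,g)$ for some $\bA_k\in\Sp(4d,\R)$. We apply a
time-frequency shift to $f$ or to $\overline g$ in \eqref{eq:partial} and find
from (a) that the two matrices of $\bA_k$ are
\[
  X_k(x,\omega)=(x_1,x_2,\omega_1,0),\qquad
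  Y_k(x,\omega)=(-x_1,0,\omega_1,-x_2).
\]

\emph{A dimension count.} Sylvester's rank inequality for $K=X(\J X^t)$ gives
$2k\ge2\rank X-2d$, that is, $\dim\ker X^t\ge d-k$. Likewise
$\dim\ker Y^t\ge d-k$. By \eqref{eq:XY}, these two kernels meet only in $0$ and
lie in $\ker K$, which has dimension $2(d-k)$. Hence both have dimension $d-k$,
and
\[
  \ker K=\ker X^t\oplus\ker Y^t .
\]

\emph{The basis.} We choose a basis $e_1,\dots,e_{2d}$ of $\R^{2d}$ such that
$e_{k+1},\dots,e_d$ span $\ker Y^t$, the vectors $e_{d+k+1},\dots,e_{2d}$ span
$\ker X^t$, and the remaining $2k$ vectors satisfy $e_i\cdot Ke_j=\J_{ij}$. This
is possible, because the skew-symmetric form of $K$ is non-degenerate on any
complement of $\ker K$. For $1\le j\le d+k$ we put
\[
  s_j=X^te_j,\qquad
  t_j=\begin{cases}
    -Y^te_j,& j\le k,\\
    -Y^te_{d+j},& k<j\le d,\\
    \phantom{-}Y^te_j,& d<j\le d+k .
  \end{cases}
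\]
Each family is linearly independent, since it comes from a basis of a complement
of $\ker X^t$ or of $\ker Y^t$. By \eqref{eq:XY},
$[s_i,s_j]=[t_i,t_j]=\J_{ij}$. According to (c), the two families are the first
rows of matrices $\A$ and $\cT$ in $\Sp(2d,\R)$. Let $\Omega^{-1}$ be the matrix
with rows $e_1,\dots,e_{2d}$. A comparison of rows shows that
\[
  \Omega^{-1}X=X_k\A,\qquad\Omega^{-1}Y=Y_k\cT .
\]
Thus $\bA$ and $\bD_\Omega\,\bA_k\,(\A\oplus\cT)$ have the same upper half. Now
(b) and \eqref{eq:conj} give
\[
  |\W_\bA(f,g)|=\big|\hat\bD_\Omega\hat\bA_k(\hat\A f\otimes\hat\cT\overline g)\big|
  =\big|\hat\bD_\Omega V^k_{\hat\B g}\hat\A f\big| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:rank} and~\ref{lem:normal} prove \eqref{eq:rep}. The symmetric
matrix $U^tU$ is block-diagonal exactly when $k=0$. In that case we choose
$\hat\A f$ and $\hat\B g$ non-zero with compact support and obtain
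Alternative~I.

Now let \eqref{eq:rep} hold with $k\ge1$, and substitute
$\lambda=\Omega(x,\omega)$, so that $\lambda\cdot M\lambda=x\cdot\omega$. Then
(i) and (ii) are Corollary~\ref{cor:partial} for the pair
$(\hat\A f,\hat\B g)$. Since
$|\lambda\cdot M\lambda|\le\norm{\Omega^{-1}\lambda}^2/2$, the case $\alpha>1$
of (iii) follows from (ii). The case $\alpha=1$ is Theorem~\ref{thm:critical}
below, applied to the same pair.
\end{proof}

\section{Quadratic representations and metaplectic pairs}\label{sec:pairs}

Under Alternative~I, formula \eqref{eq:rep} shows that $|\W_\bA(f,f)|$ is
$|\hat\A f|\otimes|\hat\B f|$ up to a coordinate change. This leads to pairs
$(f,\hat\cS f)$ with $\cS\in\Sp(2d,\R)$. The same tools recover
\cite[Lem.~5.5, Thm.~5.6]{GS2} for such pairs. For directional results we refer
to \cite{CGP}. We denote the Fourier transform in the first $r$ variables by
$\F_r$.

\begin{theorem}\label{thm:pairs}
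Assume that the upper right $d\times d$ block of $\cS\in\Sp(2d,\R)$ has rank
$r\ge1$. There exist $\Omega\in\GL(2d,\R)$ and $\B\in\Sp(2d,\R)$ with
\[
  |f\otimes\hat\cS f|=\big|\hat\bD_\Omega(\hat\B f\otimes\F_r\hat\B f)\big|,
  \qquad f\in L^2(\R^d).
\]
For any such $\Omega$, define $M$ as in Theorem~\ref{thm:main}. If
$|(f\otimes\hat\cS f)(\lambda)|\,e^{2\pi|\lambda\cdot M\lambda|}$ is integrable,
then $f\equiv0$.
\end{theorem}

\begin{proof}
Choose $L_1,L_2\in\GL(d,\R)$ such that the upper half $(A\ \,B)$ of
$\D_{L_2}^{-1}\cS\D_{L_1}$ has $B=\diag(I_r,0)$. As $AB^t$ is symmetric, the
corresponding blocks of $A$ satisfy $A_{11}=A_{11}^t$ and $A_{21}=0$. The rows
are independent, so $A_{22}$ is invertible. After replacing $L_2$ by
$L_2\diag(I_r,A_{22})$ we have $A_{22}=I$. Then $(A\ \,B)$ is also the upper
half of the matrix of $\F_r\hat\V_P$, where
$P=\begin{psmallmatrix}A_{11}&A_{12}\\A_{12}^t&0\end{psmallmatrix}$. By (b), we
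may take $\B=\V_P\D_{L_1}^{-1}$ and $\Omega=\diag(L_1,L_2)$.

For the second claim put $h=\hat\B f$ and
$G=h_s\otimes\overline{\hat{h_t}}$ with $s,t\in\R^{d-r}$. Then
$G^\sigma(y,\eta)=\overline{h_t(-y)}\,\hat{h_s}(\eta)$. As in
Corollary~\ref{cor:partial}, for almost all $(s,t)$ both $G$ and $G^\sigma$ are
integrable with the weight of Lemma~\ref{lem:inversion}. By Fourier inversion,
$\langle h_s,h_t\rangle=\Phi_G(-1)=0$. If $r=d$, this says that $h\equiv0$. If
$r<d$, it says that $T^*T=0$ for the Hilbert--Schmidt operator $T$ with kernel
$h(x_1,x_2)$, and again $h\equiv0$.
\end{proof}

\section{A quantitative uncertainty principle}\label{sec:critical}

It remains to treat the critical exponent in the Hardy-type theorem. As in
Demange's memoir \cite{Demange2}, we use the Bargmann transform. For
$f\in L^2(\R^k)$ this is the entire function
\[
  \Ba f(z)=e^{-\pi z\cdot z/2}\int_{\R^k}f(t)\varphi(t)\,e^{2\pi t\cdot z}\,dt,
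  \qquad\varphi(t)=2^{k/4}e^{-\pi\norm t^2}.
\]
We identify $(x,\omega)\in\R^{2k}$ with $z=x-i\omega\in\C^k$. The definitions
then give $|\chi_{f,\varphi}(z)|=|\Ba f(z)|\,e^{-\pi\norm z^2/2}$ and
$\Ba\varphi=1$.

\begin{theorem}\label{thm:critical}
Let $1\le k\le d$ and $N\ge0$. Assume that $f,g\in L^2(\R^d)$ are non-zero and
that $|V^k_gf(\lambda)|\le c\,(1+\norm\lambda)^Ne^{-\pi\norm\lambda^2/2}$ almost
everywhere. Then there is $b\in\C^k$ such that
\[
  f(x)=p(x)\,e^{-\pi\norm{x_1}^2+2b\cdot x_1},\qquad
  g(x)=q(x)\,e^{-\pi\norm{x_1}^2+2b\cdot x_1},
\]
where $p(\cdot,x_2)$ and $q(\cdot,y_2)$ are polynomials whose degrees add up to
at most $N$ for almost all $(x_2,y_2)$.
\end{theorem}

\begin{proof}
Let first $k=d$. We apply Moyal's formula to the pairs $(f,g)$ and
$(\rho(z)\varphi,\rho(w)\varphi)$ and complete the square:
\begin{align*}
  |\chi_{f,\varphi}(z)\,\chi_{g,\varphi}(w)|
  &\le\int_{\R^{2k}}|V_gf(v)|\,e^{-\pi\norm{v-(z-w)}^2/2}\,dv\\
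  &\le C(1+\norm{z-w})^Ne^{-\pi\norm{z-w}^2/4}.
\end{align*}
Equivalently,
$|\Ba f(z)\,\Ba g(w)|\le C(1+\norm{z-w})^Ne^{\pi\norm{z+w}^2/4}$. By Liouville's
theorem, for every $a\in\C^k$,
\begin{equation}\label{eq:poly}
  z\mapsto\Ba f(z)\,\Ba g(a-z)\quad\text{is a polynomial of degree at most }N .
\end{equation}

Let $\mathcal E\ne\{0\}$ be the span of the functions $\Ba g(a-\cdot)$,
$a\in\C^k$. Multiplication by $\Ba f$ maps $\mathcal E$ injectively into the
polynomials of degree at most $N$, so $\mathcal E$ has finite dimension. It is
invariant under translations, and hence under the commuting operators
$\partial_1,\dots,\partial_k$. These have a common eigenvector, so
$e^{-b\cdot z}\in\mathcal E$ for some $b\in\C^k$. Therefore
$\Ba f(z)=P_1(z)e^{b\cdot z}$ with a polynomial $P_1$. By symmetry,
$\Ba g(z)=P_2(z)e^{b'\cdot z}$. Now \eqref{eq:poly} with $a=0$ forces $b=b'$ and
$\deg P_1+\deg P_2\le N$. Finally,
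\[
  \hat{f\varphi}(\xi)=\Ba f(-i\xi)\,e^{-\pi\norm\xi^2/2}
  =P_1(-i\xi)\,e^{-ib\cdot\xi-\pi\norm\xi^2/2}.
\]
Fourier inversion yields $f(t)=p(t)e^{-\pi\norm t^2+2b\cdot t}$ with
$\deg p=\deg P_1$, and likewise for $g$.

If $k<d$, then by \eqref{eq:slice} this result applies to almost every pair
$(f_{x_2},g_{y_2})$ of non-zero cross-sections. The vector $b$ is determined by
$f_{x_2}$ alone and also by $g_{y_2}$ alone. By Fubini's theorem it is therefore
the same for almost all such pairs. On the vanishing cross-sections we take the
zero polynomial.
\end{proof}

This is the form asserted in \cite[Thm.~6.1]{GS2}, where the positive definite
matrix in the Gaussian may thus be taken to be the identity. The proof of
Theorem~\ref{thm:main} is complete.

\section{Further remarks}

\subsection{The criterion and the constants}
The decomposition \eqref{eq:iwasawa} entered only through Lemma~\ref{lem:rank},
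in order to match the formulation of \cite{GS2}. One can decide between the
alternatives directly from the entries of $\bA$: Alternative~II holds if and
only if $X\J X^t\neq0$. If $\hat\A f$ and $\hat\B g$ both equal
$e^{-\pi\norm x^2}$, then
$|\W_\bA(f,g)(\lambda)|\le c\,e^{-\pi\norm{\Omega^{-1}\lambda}^2/2}$. So neither
the constant $\pi$ in (ii) nor the threshold $\alpha=1$ in (iii) can be lowered.

\subsection{Limits of the method}
Demange's theorem also allows a polynomial denominator in the Beurling weight,
and \cite[Thm.~3.4]{GS2} carries a version of this over to $V^k_gf$. That
refinement is not part of Theorem~\ref{thm:main}. We do not reprove it, since
Lemma~\ref{lem:inversion} uses the continuity of $\Phi_G$ at $\pm i$. Nor do we
treat the further examples of Gelfand--Shilov and Nazarov type in \cite{GS2}.

\end{document}
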